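\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\basc}{basc}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\plat}{plat}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ms}{\mathfrak{S}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lrf}[1]{\lfloor #1\rfloor}

\title[Eulerian polynomials and the smallest letter]
{Eulerian polynomials, Stirling permutations and the smallest letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Ma, Yeh and Yeh used context-free grammars to obtain two extensions of the $\gamma$-expansion of the Eulerian polynomials. One concerns big ascents, descents and successions of permutations, and the other is the $e$-expansion of the multivariate $k$-th order Eulerian polynomials. We give short proofs of both theorems, including the descriptions of the coefficients by increasing trees. In each case we remove the smallest label and find that the permutations and the trees satisfy the same first-order differential equation.
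\end{abstract}

\maketitle

\section{Introduction}

A homogeneous polynomial in $x$ and $y$ is {\it $\gamma$-positive} if it is a polynomial in $xy$ and $x+y$ with nonnegative coefficients. More generally, a symmetric polynomial is {\it $e$-positive} if it is a polynomial in the elementary symmetric functions with nonnegative coefficients. A survey of $\gamma$-positivity can be found in~\cite{Ath}.

Write $\ms_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$. For $\pi\in\ms_n$, let $\asc(\pi)$ and $\des(\pi)$ count the indices $i\in[n-1]$ with $\pi(i)<\pi(i+1)$ and with $\pi(i)>\pi(i+1)$, respectively. By a theorem of Foata and Sch\"utzenberger~\cite{FS}, the bivariate Eulerian polynomials
\[
F_n(x,y)=\sum_{\pi\in\ms_n}x^{\asc(\pi)+1}y^{\des(\pi)+1}\qquad(n\geqslant1)
\]
are $\gamma$-positive.

Ma, Ma, Yeh and Yeh~\cite{MMYY} extended this result in two directions. Their first main theorem (Theorem~\ref{thmA} below) separates the ascents of a permutation into successions and big ascents. Their second (Theorem~\ref{thmB} below) passes to $k$-Stirling permutations and $k+1$ variables. Both proofs insert the largest letter and have three stages: the permutations are labeled according to a grammar, the grammar is rewritten in new variables, and a family of trees is labeled according to the new grammar.

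In this paper we remove the smallest letter instead. The two theorems then come from the equations
\[
A'=(s+y+2F)A\qquad\text{and}\qquad C'=(x_1+C)(x_2+C)\cdots(x_{k+1}+C),
\]
where $A$, $F$ and $C$ are the exponential generating functions of the trivariate, bivariate and $k$-th order Eulerian polynomials. The symmetric expressions of the two expansions are already visible here, and the trees satisfy the same equations directly from their definitions. The theorems are not new, and the devices we use are classical. Our contribution is the shorter argument, which needs no grammar, no partial differential equation, no group action and no intermediate family of trees.

Section~\ref{sec2} recalls the method and applies it to $F_n(x,y)$. Section~\ref{sec3} treats the trivariate Eulerian polynomials, and Section~\ref{sec4} treats the $k$-th order Eulerian polynomials. The last two sections are independent of each other, and each begins with an account of the closest earlier work.

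\section{Decomposition at the smallest label}\label{sec2}

We consider classes of weighted structures on finite sets of integers, where the weight depends only on the relative order of the labels. The {\it series} of such a class is $P=\sum_n p_nz^n/n!$, where $p_n$ is the total weight of the structures on $[n]$. All series are formal, their coefficients are rational functions over $\mathbb{Q}$ in the other variables, and a prime denotes $d/dz$. We use three elementary facts, which form the standard approach to increasing trees~\cite{BFS}.
\begin{itemize}
\item A product $P_1\cdots P_r$ is the series of lists of $r$ structures, one from each class, on disjoint label sets. The weight of a list is the product of the weights, and a constant term stands for an empty structure.
\item Since $P'=\sum_n p_{n+1}z^n/n!$, the derivative $P'$ enumerates what remains of a structure when its smallest label is removed.
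\item If $\Phi(Y)$ is a polynomial in $Y$ whose coefficients are series in $z$, then $Y'=\Phi(Y)$ has at most one solution with a given constant term. Indeed, the equation expresses each coefficient of $Y$ through the earlier ones.
\end{itemize}

An {\it increasing tree} is a rooted tree on a set of integers in which every child is larger than its parent. The {\it degree} $\deg(a)$ of a vertex $a$ is its number of children. Children are unordered unless the tree is called {\it plane}, in which case the children of each vertex are linearly ordered. A {\it 0-1-2 increasing tree} has all degrees at most two.

As a first illustration, we derive the classical generating function of Carlitz and Scoville~\cite{CS}.

\begin{proposition}\label{propF}
Let $F=\sum_{n\geqslant1}F_n(x,y)z^n/n!$ and $W=(y\ee^{xz}-x\ee^{yz})/(y-x)$. Then
\begin{equation}\label{eqF}
F'=(x+F)(y+F),\qquad F=-W'/W.
\end{equation}
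\end{proposition}

\begin{proof}
The weight of $\pi$ in $F_n$ has a factor $x$ for each ascent and a factor $y$ for each descent of the word $0\pi0$. Write $\pi=\alpha1\beta$. If $\alpha$ is nonempty, then the adjacent pairs of $0\alpha1$ contribute the weight of $\alpha$, and otherwise they contribute $x$. Likewise, $1\beta0$ contributes the weight of $\beta$, or $y$ if $\beta$ is empty. This gives the first equation.

We have $W(0)=1$, $W'(0)=0$ and $W''=(x+y)W'-xyW$. Hence $f=-W'/W$ has constant term $0$ and satisfies $f'=f^2-W''/W=(x+f)(y+f)$. Therefore $f=F$.
\end{proof}

\section{Trivariate Eulerian polynomials}\label{sec3}

\subsection{Preliminary}

An ascent $i$ of $\pi$ is a {\it succession} if $\pi(i+1)=\pi(i)+1$, and a {\it big ascent} otherwise. Let $\suc(\pi)$ and $\basc(\pi)$ be their numbers, and put
\[
A_n(x,y,s)=\sum_{\pi\in\ms_n}x^{\basc(\pi)}y^{\des(\pi)}s^{\suc(\pi)},\qquad
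A=\sum_{n\geqslant0}A_{n+1}(x,y,s)\frac{z^n}{n!}.
\]

Roselle~\cite{Ros} studied ascents and successions by contracting the successions of a permutation. Chen and Fu~\cite{CF24} revisited his results by means of a grammar of Dumont. Ma, Qi, Yeh and Yeh~\cite{MQYY24} observed that the closed form of $A$ can be deduced from Roselle's formulas, and they proved the expansion~\eqref{expA} by the grammars of~\cite{MMYY}. Lemma~\ref{lemA} below is Roselle's contraction in its inclusion--exclusion form. Its purpose here is to give the linear equation~\eqref{odeA}, from which both the closed form and the expansion follow.

\subsection{Main results}

\begin{definition}[\cite{MMYY}]
A {\it 0-1-2 increasing rooted forest} on $\{0,1,\ldots,n\}$, or simply a {\it forest}, is an increasing tree with root $0$ in which the children of the root have degree at most one and all other non-root vertices have degree at most two. The root may have any degree, and it is never counted as a leaf.
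\end{definition}

\begin{theorem}[\cite{MMYY}]\label{thmA}
The following statements hold.
\begin{itemize}
\item[$(i)$] The generating function $A$ is given by
\[
A=\ee^{z(y+s)}\left(\frac{y-x}{y\ee^{xz}-x\ee^{yz}}\right)^2.
\]
\item[$(ii)$] For $n\geqslant0$,
\begin{equation}\label{expA}
A_{n+1}(x,y,s)=\sum_{i=0}^n(s+y)^i\sum_{j=0}^{\lrf{(n-i)/2}}\gamma_{n,i,j}(2xy)^j(x+y)^{n-i-2j},
\end{equation}
where $\gamma_{0,0,0}=1$, $\gamma_{0,i,j}=0$ for $(i,j)\neq(0,0)$, and
\begin{equation}\label{recA}
\gamma_{n+1,i,j}=\gamma_{n,i-1,j}+(1+i)\gamma_{n,i+1,j-1}+j\gamma_{n,i,j}+(n-i-2j+2)\gamma_{n,i,j-1}.
\end{equation}
\item[$(iii)$] The coefficient $\gamma_{n,i,j}$ counts the forests on $\{0,1,\ldots,n\}$ that have $i+j$ leaves, exactly $i$ of which are children of the root.
\end{itemize}
\end{theorem}

\subsection{A key lemma}

\begin{lemma}\label{lemA}
We have $xyA=\ee^{(s-x)z}F'$, and consequently
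\begin{equation}\label{odeA}
A'=(s+y+2F)A,\qquad A|_{z=0}=1.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=x+(s-x)$. Then $A_{n+1}(x,y,s)$ enumerates the permutations of $[n+1]$ with some successions marked, where a marked succession has weight $s-x$, any other ascent has weight $x$, and a descent has weight $y$.

Fix the set of values $a\in[n]$ for which $a,a+1$ is a marked succession, and let $m$ be its size. These pairs join the elements of $[n+1]$ into $n+1-m$ intervals, each written in increasing order. The permutations in question are exactly the arrangements of these intervals. The unmarked ascents and the descents occur between adjacent intervals, so they are the ascents and descents of an arbitrary element of $\ms_{n+1-m}$. Thus
\[
xyA_{n+1}(x,y,s)=\sum_{m=0}^n\binom{n}{m}(s-x)^mF_{n+1-m}(x,y),
\]
which is the first assertion. Differentiating~\eqref{eqF} gives $F''=(x+y+2F)F'$. Hence $A'/A=(s-x)+(x+y+2F)$, and the constant term of $A$ is $A_1=1$.
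\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\mbox{}

(A) {\it The closed form.} By~\eqref{eqF}, the series $\ee^{(s+y)z}W^{-2}$ has logarithmic derivative $s+y+2F$. Its constant term is $1$, so it equals $A$ by~\eqref{odeA}. This proves $(i)$.

\smallskip
(B) {\it The expansion.} Let $H$ be the series of nonempty 0-1-2 increasing trees, where vertices of degree $0$, $1$, $2$ have weights $2xy$, $x+y$, $1$, respectively. Removing the root leaves an unordered set of at most two trees, so
\[
H'=2xy+(x+y)H+\tfrac12H^2.
\]
By~\eqref{eqF}, $2F$ satisfies the same equation, and so $H=2F$.

Call a vertex of a forest {\it deep} if it is neither the root nor a child of the root. Give the deep vertices the weights above, give weight $s+y$ to each leaf that is a child of the root, and give weight $1$ to the remaining vertices. Let $\Gamma$ be the series of forests, with $z$ marking the non-root vertices. When $n\geqslant 1$, the vertex $1$ is a child of the root. Either it is a leaf or a single 0-1-2 increasing tree hangs below it, and the other vertices form a forest. Hence
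\[
\Gamma'=(s+y+H)\Gamma,\qquad \Gamma|_{z=0}=1.
\]
This is~\eqref{odeA}, so $\Gamma=A$.

Define $\gamma_{n,i,j}$ to be the number in $(iii)$, and consider a forest that it counts. Suppose that $m$ children of the root have degree one, and that $r$ deep vertices have degree one and $b$ have degree two. A 0-1-2 tree has one more leaf than it has vertices of degree two, so $j=m+b$. Therefore $n=i+m+b+r+j$ gives $r=n-i-2j$. The weight of the forest is thus $(s+y)^i(2xy)^j(x+y)^{n-i-2j}$, and $A=\Gamma$ is the expansion~\eqref{expA}.

\smallskip
(C) {\it The recurrence.} As in~\cite{MMYY}, this is read off from the forests. In a forest counted by $\gamma_{n+1,i,j}$, the vertex $n+1$ is a leaf. After its deletion, its parent is the root, a leaf that is a child of the root, a deep leaf, or a deep vertex of degree one. In these four cases the smaller forest has parameters $(i-1,j)$, $(i+1,j-1)$, $(i,j)$ and $(i,j-1)$, and it offers $1$, $i+1$, $j$ and $n-i-2(j-1)$ choices of parent, respectively. This proves~\eqref{recA}. The initial values hold because the only forest on $\{0\}$ has no leaves. \qed

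\section{The multivariate $k$-th order Eulerian polynomials}\label{sec4}

\subsection{Preliminary}

Fix $k\geqslant1$. A {\it $k$-Stirling permutation} on a finite set of positive integers is a word containing $k$ copies of each element, such that no letter lies between two copies of a larger letter. Let $\mq_n(k)$ be the set of such words on $[n]$. The case $k=2$ is due to Gessel and Stanley~\cite{GS}.

For a nonempty $k$-Stirling permutation $\sigma$, an adjacent pair $ab$ of the padded word $0\sigma0$ is an {\it ascent} if $a<b$ and a {\it descent} if $a>b$. Following Janson, Kuba and Panholzer~\cite{JKP}, it is a {\it $j$-plateau} if it consists of the $j$-th and $(j+1)$-st copies of one letter. In this section $\asc$, $\des$ and $\plat_j$ count these pairs. Put
\[
\wt(\sigma)=x_1^{\plat_1(\sigma)}\cdots x_{k-1}^{\plat_{k-1}(\sigma)}x_k^{\des(\sigma)}x_{k+1}^{\asc(\sigma)},\qquad
C_n(x_1,\ldots,x_{k+1})=\sum_{\sigma\in\mq_n(k)}\wt(\sigma).
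\]
Let $e_i$ be the $i$-th elementary symmetric function of $x_1,\ldots,x_{k+1}$, with $e_0=1$.

The $e$-expansion of $C_n$ was found by Chen and Fu~\cite{CF22} for $k=2$ and by Ma, Ma, Yeh and Yeh~\cite{MMYY} in general, both times with grammars; see also~\cite{MQYY23}. A second proof can be assembled from three known results:
\begin{itemize}
\item Gessel's bijection~\cite{Ges} takes $k$-Stirling permutations to increasing $(k+1)$-ary trees.
\item Janson, Kuba and Panholzer~\cite{JKP} match the statistics above with the vacant positions of those trees.
\item P\'etr\'eolle and Sokal~\cite[Section~1]{PS}, continuing their work with Zhu~\cite[Section~12]{PSZ}, note that forgetting the positions of the children gives plane trees weighted by elementary symmetric functions.
\end{itemize}
Chen, Fu and Yan~\cite{CFY} use the same bijection, together with a Foata--Strehl action, to obtain partial $\gamma$-positivity.

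The factorization in our proof is the one that underlies Gessel's bijection, and the $e_i$ arise for the reason given in~\cite{PS}. The saving is that we factor only once. We never construct the $(k+1)$-ary trees or transport statistics to them, and the passage to plane trees is just the expansion of a product.

\subsection{A key lemma}

\begin{lemma}\label{lemB}
The series $C=\sum_{n\geqslant1}C_n(x_1,\ldots,x_{k+1})z^n/n!$ satisfies
\begin{equation}\label{odeC}
C'=(x_1+C)(x_2+C)\cdots(x_{k+1}+C).
\end{equation}
\end{lemma}

\begin{proof}
Cut $\sigma\in\mq_{n+1}(k)$ at the copies of $1$:
\[
0\,\sigma\,0=0\;w_0\;1\;w_1\;1\cdots1\;w_k\;0.
\]
No $1$ lies between two copies of a larger letter. Hence $w_0,\ldots,w_k$ are $k$-Stirling permutations, possibly empty, on disjoint sets with union $\{2,\ldots,n+1\}$. Conversely, every such list comes from exactly one $\sigma$.

Each adjacent pair of $0\sigma0$ lies in exactly one of the $k+1$ segments formed by a word $w_j$ and its two neighbors. If $w_j$ is nonempty, then its neighbors are smaller than all its letters and act as its padding zeros, so the segment contributes $\wt(w_j)$. If $w_j$ is empty, then the segment is the ascent $01$ for $j=0$, the $j$-plateau $11$ for $0<j<k$, and the descent $10$ for $j=k$. It contributes $x_j$, where we set $x_0=x_{k+1}$. Thus $w_j$ accounts for the factor $x_j+C$.
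\end{proof}

\begin{example}
For $k=3$ and $\sigma=222\,1\,1\,344433\,1$, the words $w_1$ and $w_3$ are empty, and $\wt(\sigma)=\wt(222)\cdot x_1\cdot\wt(344433)\cdot x_3$.
\end{example}

\subsection{Main results}

The second assertion below is the theorem as stated in~\cite{MMYY}. The first is the same expansion without any restriction on $n$ and $k$.

\begin{theorem}\label{thmB}
For all $n,k\geqslant1$,
\begin{equation}\label{expC}
C_n(x_1,\ldots,x_{k+1})=\sum_T\prod_{a\in[n]}e_{k+1-\deg(a)},
\end{equation}
where $T$ runs over the increasing plane trees on $[n]$ with all degrees at most $k+1$. In particular, for $n\geqslant2$ and $k\geqslant n-2$,
\[
C_n(x_1,\ldots,x_{k+1})=\sum\gamma(n;i_1,\ldots,i_n)\,e_{k-n+2}^{i_n}e_{k-n+3}^{i_{n-1}}\cdots e_k^{i_2}e_{k+1}^{i_1},
\]
where $\gamma(n;i_1,\ldots,i_n)$ counts those trees that have $i_j$ vertices of degree $j-1$ for every $j\in[n]$. The sum is over nonnegative integers with $i_1+\cdots+i_n=n$, $1\leqslant i_1\leqslant n-1$ and $i_n\in\{0,1\}$, where $i_n=1$ forces $i_1=n-1$.
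\end{theorem}

\begin{proof}
Let $P$ be the series of the nonempty trees, weighted as in~\eqref{expC}. Removing a root of degree $d$ leaves an ordered list of $d$ such trees. Hence
\[
P'=\sum_{d=0}^{k+1}e_{k+1-d}P^d=(x_1+P)(x_2+P)\cdots(x_{k+1}+P).
\]
This is~\eqref{odeC}, and both $P$ and $C$ have constant term $0$. So $C=P$, which is~\eqref{expC}.

For the second assertion, group the trees by $(i_1,\ldots,i_n)$, noting that a vertex of degree $j-1$ has weight $e_{k+2-j}$. For $n\geqslant2$ a tree has a leaf and its root is not a leaf, so $1\leqslant i_1\leqslant n-1$. A vertex of degree $n-1$ must be the root, and then the other $n-1$ vertices are leaves.
\end{proof}

\end{document}
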